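\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,microtype}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\conv}{\operatorname{conv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Godbersen's inequality for arbitrary mixed volumes]{Godbersen and $L_p$-Rogers--Shephard inequalities for arbitrary mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Godbersen's inequality, recently proved by Kotrbat\'y and Mouamine, implies the $L_p$-Rogers--Shephard inequality in every dimension. We extend it from one convex body to $n$ unrelated ones. If $n\geq 300k^5$, then reflecting $k$ of the arguments of a mixed volume in $\R^n$ multiplies it by at most $\binom nk$, and this is sharp. For all $k$ and $n$ the factor is at most $n^k/k!$. We deduce a sharp $L_p$-Rogers--Shephard inequality for mixed volumes, whose constant does not depend on $p$. The main new tool is a linear stability estimate for the van der Waerden inequality for mixed volumes.
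\end{abstract}

\maketitle

\section{Introduction}

By a \textit{convex body} we mean a compact convex subset $K$ of $\R^n$ with interior points. We write $|K|$ for its volume and $h_K$ for its support function. Rogers and Shephard \cite{RS57} showed in 1957 that
\begin{equation}\label{eq:RS}
|K-K|\leq\binom{2n}{n}|K|.
\end{equation}
For $p\in[1,\infty]$, the \textit{Firey sum} \cite{F} of two convex bodies containing the origin is defined by $h_{K\oplus_pL}=(h_K^p+h_L^p)^{1/p}$. It equals $K+L$ for $p=1$ and $\conv(K\cup L)$ for $p=\infty$. The $L_p$-Rogers--Shephard inequality says that $|K\oplus_p(-K)|/|K|$ is largest for a simplex with a vertex at the origin. The case $p=\infty$ goes back to \cite{RS58}. For general $p$, it was proved in the plane by Bianchini and Colesanti \cite{BC} and for locally anti-blocking bodies by Manui, Ndiaye and Zvavitch \cite{MNZ}. Fradelizi, Manui, Meyer and Ndiaye \cite{FMMN} found the equality cases in both settings.

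Kotrbat\'y and Mouamine \cite{KM} have since settled the problem in all dimensions. They did so by proving Godbersen's conjecture of 1938 \cite{G},
\begin{equation}\label{eq:God}
V(-K[k],K[n-k])\leq\binom nk|K|,
\end{equation}
where $V$ is the mixed volume and $K[k]$ stands for $k$ copies of $K$. Thus the inequalities of Rogers--Shephard type rest on one fact about the effect of reflections on a mixed volume.

This suggests asking whether the bodies in \eqref{eq:God} need to be related at all. Is it true that
\begin{equation}\label{eq:conj}
V(-K_1,\dots,-K_k,L_1,\dots,L_{n-k})\leq\binom nk V(K_1,\dots,K_k,L_1,\dots,L_{n-k})
\end{equation}
for all convex bodies $K_i,L_j\subset\R^n$? The constant cannot be lowered, since equality holds when all the bodies are the same simplex. By Bernstein's theorem \cite{Be}, inequality \eqref{eq:conj} says that the number of roots of a generic sparse polynomial system grows by a factor of at most $\binom nk$ when the variables are inverted in $k$ of the equations.

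For $k=1$, inequality \eqref{eq:conj} follows from the inclusion $-K\subset nK$ for centered $K$. Using this inclusion $k$ times gives the constant $n^k$. The argument of \cite{KM} gives \eqref{eq:conj} when $K_1=\dots=K_k$. It uses an auxiliary body, for which one takes the body being reflected, and there is no such choice when the $K_i$ differ. Our main result is the sharp inequality for every $k$, in all dimensions beyond a polynomial threshold, with no assumption on the bodies.

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $n\geq300k^5$. Then \eqref{eq:conj} holds for all convex bodies $K_1,\dots,K_k,L_1,\dots,L_{n-k}\subset\R^n$.
\end{theorem}

Reflecting all the bodies shows that \eqref{eq:conj} also holds when $n\geq300(n-k)^5$. We do not prove \eqref{eq:conj} for all pairs $(k,n)$. In particular, the case of $k$ proportional to $n$ is not settled here. For the remaining pairs we have the following bound.

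\begin{theorem}\label{thm:general}
Let $1\leq k\leq n$. For all convex bodies $K_i,L_j\subset\R^n$,
\[
V(-K_1,\dots,-K_k,L_1,\dots,L_{n-k})\leq\frac{n^k}{k!}\,V(K_1,\dots,K_k,L_1,\dots,L_{n-k}).
\]
\end{theorem}

Since $n^k/k!\leq e^{k^2/n}\binom nk$ for $k\leq n/2$, the best constant in \eqref{eq:conj} is $(1+o(1))\binom nk$ whenever $k=o(\sqrt n)$.

Theorem \ref{thm:main} yields a sharp $L_p$-Rogers--Shephard inequality for mixed volumes. In contrast with the case of a single body, the best constant is the same for every $p$.

\begin{theorem}\label{thm:Lp}
Let $p\in[1,\infty]$ and $n\geq300k^5$. Let $K_i,L_j\subset\R^n$ be convex bodies with $0\in K_i$ for all $i$. Then
\begin{multline*}
V\big(K_1\oplus_p(-K_1),\dots,K_k\oplus_p(-K_k),L_1,\dots,L_{n-k}\big)\\
\leq\binom{n+k}{k}V(K_1,\dots,K_k,L_1,\dots,L_{n-k}).
\end{multline*}
Equality holds if all the $L_j$ are a simplex $S$ and $K_i=S-v_i$, where $v_1,\dots,v_k$ are distinct vertices of $S$.
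\end{theorem}

The proof runs as follows. We apply the argument of \cite{KM} with every list of auxiliary bodies drawn from $K_1,\dots,K_k$. This bounds the left side of \eqref{eq:conj} by the spectral radius of a nonnegative matrix. Comparing this radius with the right side amounts to comparing sampling without replacement with sampling with replacement. The latter is controlled by the van der Waerden inequality for mixed volumes, and this gives Theorem \ref{thm:general}. To get the exact constant, we bound the difference between the two samplings by an Alexandrov--Fenchel deficit. We then show that this deficit is at most a multiple of the van der Waerden deficit. It is essential that the second bound is linear.

Section \ref{sec:prelim} collects background and notation. Theorems \ref{thm:general}, \ref{thm:main} and \ref{thm:Lp} are proved in Sections \ref{sec:general}, \ref{sec:main} and \ref{sec:Lp}, respectively.

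\subsection{Related literature}
The equality cases and the higher-order form of \eqref{eq:God} are treated in \cite{FPS,FKMW}. The preprint \cite{New} proves a three-body inequality and other sharp inequalities that reduce to \eqref{eq:God} when the bodies coincide. For anti-blocking bodies, see \cite{ASS}.

Lemma \ref{lem:KM} below is the argument of \cite{KM} written for distinct bodies. It is a reflected relative of the reverse Khovanskii--Teissier inequality \cite{LX}. Lemma \ref{lem:Gurvits} is the induction step in Gurvits' proof of the van der Waerden inequality for mixed volumes \cite{Gu}. We claim no novelty for these two lemmas. Lemma \ref{lem:local} is modeled on the local-to-global method for high-dimensional expanders and log-concave polynomials \cite{KO,ALOV}.

\section{Preliminaries}\label{sec:prelim}

Our reference for mixed volumes is \cite{S}. They are symmetric, Minkowski multilinear, monotone and translation invariant, and they are positive on convex bodies. The Alexandrov--Fenchel inequality states that
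\[
V(A,B,\mathcal C)^2\geq V(A,A,\mathcal C)\,V(B,B,\mathcal C)
\]
for every list $\mathcal C$ of $n-2$ convex bodies. Consequently, for a list $\mathcal C$ of $n-r$ bodies, the sequence $j\mapsto V(A[j],B[r-j],\mathcal C)$ is log-concave, and $A\mapsto V(A[r],\mathcal C)^{1/r}$ is concave.

Fix $K_1,\dots,K_k$ and $\cL=(L_1,\dots,L_{n-k})$, and put
\[
\rho:=V(-K_1,\dots,-K_k,\cL).
\]
For a list $M_1,\dots,M_n$ and $I\subset\{1,\dots,n\}$, let $M_I=(M_j)_{j\in I}$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:KM}
For all convex bodies $M_1,\dots,M_n\subset\R^n$,
\[
\rho\,V(M_1,\dots,M_n)\leq\sum_{|I|=k}V(M_I,\cL)\,V(K_1,\dots,K_k,M_{I^c}).
\]
\end{lemma}

\begin{lemma}\label{lem:Gurvits}
Let $2\leq r\leq n$, let $A_1,\dots,A_r$ be convex bodies, and let $\mathcal C$ be a list of $n-r$ convex bodies. There are $s_1,\dots,s_r>0$ with $s_1\cdots s_r=1$ such that $B=\frac1{r-1}\sum_{l\geq2}s_lA_l$ satisfies
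\[
V(s_1A_1[j],B[r-j],\mathcal C)\leq V(A_1,\dots,A_r,\mathcal C),\qquad 0\leq j\leq r.
\]
In particular, $V\big((\frac1r\sum_l s_lA_l)[r],\mathcal C\big)\leq V(A_1,\dots,A_r,\mathcal C)$.
\end{lemma}

We use multi-index notation in $\Z_{\geq0}^k$. Thus $|\beta|=\sum\beta_i$, $\beta!=\prod\beta_i!$, $\binom\alpha\beta=\prod\binom{\alpha_i}{\beta_i}$ and $\one=(1,\dots,1)$. For $|\beta|=k$ and $|\alpha|=n$, let
\[
y_\beta:=V(K_1[\beta_1],\dots,K_k[\beta_k],\cL),\qquad V_\alpha:=V(K_1[\alpha_1],\dots,K_k[\alpha_k]).
\]
Inequality \eqref{eq:conj} then reads $\rho\leq\binom nky_\one$.

Let $Q$ be the symmetric $k$-linear form on $\R^k$ with
\[
Q(e_{i_1},\dots,e_{i_k})=V(K_{i_1},\dots,K_{i_k},\cL).
\]
Put $u:=\one/k$ and $f(x):=Q(x,\dots,x)=\sum_{|\beta|=k}\frac{k!}{\beta!}y_\beta x^\beta$. When $Q$ is written with fewer than $k$ arguments, the missing ones are equal to $u$.

All coefficients of $f$ are positive, so $f(x)/(x_1\cdots x_k)$ attains a minimum on the open positive orthant. Both sides of \eqref{eq:conj} are homogeneous of degree one in each $K_i$. After dilating the $K_i$, we may therefore assume that the minimum is attained at $u$ and that $f(u)=1$. We then call the family \textit{normalized}. For a normalized family,
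\begin{equation}\label{eq:norm}
Q(e_i)=1\quad(1\leq i\leq k),\qquad \prod_{i=1}^k(kx_i)\leq f(x)\leq\Big(\sum_{i=1}^kx_i\Big)^k\quad(x\in\R^k_+).
\end{equation}
The first relation is the condition for a critical point. The upper bound is the tangent inequality at $u$ for the concave function $f^{1/k}$. Lemma \ref{lem:Gurvits} and the lower bound in \eqref{eq:norm} give the van der Waerden inequality
\begin{equation}\label{eq:vdW}
\delta:=y_\one-1\geq0.
\end{equation}
For $k=1$ this is trivial, since $y_\one=f(u)$.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Let $\mathcal S:=\{\alpha\in\Z^k:\alpha\geq\one,\ |\alpha|=n\}$. For a function $\phi$ on $\mathcal S$, define
\[
T\phi(\alpha):=\sum_{\beta\leq\alpha,\ |\beta|=k}\binom\alpha\beta y_\beta\,\phi(\alpha-\beta+\one).
\]

\begin{lemma}\label{lem:test}
If $\phi>0$ and $T\phi\leq\Lambda\phi$ on $\mathcal S$, then $\rho\leq\Lambda$.
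\end{lemma}

\begin{proof}
Choose $\alpha\in\mathcal S$ at which $V_\alpha/\phi(\alpha)$ takes its maximal value $A>0$. Apply Lemma \ref{lem:KM} to the list that contains $\alpha_i$ copies of $K_i$ for each $i$. This gives
\[
\rho A\phi(\alpha)=\rho V_\alpha\leq\sum_\beta\binom\alpha\beta y_\beta V_{\alpha-\beta+\one}\leq A\,T\phi(\alpha)\leq A\Lambda\phi(\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Assume that the family is normalized, and set
\[
\Psi(\alpha):=(\alpha-\one)!,\qquad\Pi(\alpha):=\prod_{i=1}^k\frac{k\alpha_i}{n}.
\]
Since $\sum_{|\beta|=k}y_\beta/\beta!=f(\one)/k!=k^k/k!$, we have
\begin{equation}\label{eq:TPsi}
T\Psi(\alpha)=\alpha!\sum_{\beta\leq\alpha,\ |\beta|=k}\frac{y_\beta}{\beta!}\leq\frac{n^k}{k!}\,\Pi(\alpha)\Psi(\alpha).
\end{equation}
The inequality of arithmetic and geometric means gives $\Pi\leq1$. Hence, by Lemma \ref{lem:test} and \eqref{eq:vdW},
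\begin{equation}\label{eq:crude}
\rho\leq\frac{n^k}{k!}\leq\frac{n^k}{k!}\,y_\one.\qedhere
\end{equation}
\end{proof}

The same maximum principle gives the sharp constant when there are only two bodies to reflect. We use this to dispose of the case $k\leq2$.

\begin{prop}\label{prop:two}
Inequality \eqref{eq:conj} holds if at most two of the bodies $K_1,\dots,K_k$ are distinct.
\end{prop}

\begin{proof}
Let the list consist of $a$ copies of $A$ and $k-a$ copies of $B$. The sequence $g_j=V(A[j],B[k-j],\cL)$ is positive and log-concave. After dilating $A$, we may assume that $g_j\leq g_a$ for all $j$. Among the lists $(A[l],B[n-l])$ with $a\leq l\leq n-k+a$, let $(M_1,\dots,M_n)$ be one of largest mixed volume. Each of the $\binom nk$ terms in Lemma \ref{lem:KM} is then at most $g_aV(M_1,\dots,M_n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $k\geq3$ and the family is normalized. For a word $w=(i_1,\dots,i_j)$ in the letters $1,\dots,k$, of length $0\leq j\leq k-2$, put
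\[
Q_w(v,z):=Q(e_{i_1},\dots,e_{i_j},v,z),\qquad D_w(v):=\frac{Q_w(v,u)^2}{Q_w(u,u)}-Q_w(v,v).
\]
The quadratic form $D_w$ does not change when a multiple of $u$ is added to $v$. By the Alexandrov--Fenchel inequality it is nonnegative on $\R^k_+$, and hence on all of $\R^k$. We write $D_w(v,z)$ for the associated bilinear form and $D$ for the form of the empty word. Let
\[
d:=\max_{1\leq i\leq k}D(e_i).
\]
The triangle inequality for the seminorm $\sqrt D$ gives
\begin{equation}\label{eq:l1}
D(z)\leq d\,\|z\|_1^2,\qquad z\in\R^k.
\end{equation}
Our first lemma shows that $D$ controls the forms $D_w$ on average.

\begin{lemma}\label{lem:local}
Let $w$ have length $k-r$, where $3\leq r\leq k$, and let $Q_w(v,u)=0$. Then
\begin{equation}\label{eq:onestep}
\frac1k\sum_{i=1}^k\frac{Q_{wi}(v,u)^2}{Q_{wi}(u,u)}\leq\frac{D_w(v)}{r-1},\qquad\frac1k\sum_{i=1}^kD_{wi}(v)\leq\frac r{r-1}D_w(v).
\end{equation}
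Moreover, for every $v\in\R^k$, the average of $D_w(v)$ over all words $w$ of length $k-2$ is at most $\frac k2D(v)$.
\end{lemma}

\begin{proof}
For $z\in\R^k$, put $G(z):=\frac1k\sum_iz_i^2Q_w(e_i,u)$. Give each word $(l_1,\dots,l_r)$ the weight $k^{-r}Q(e_{i_1},\dots,e_{i_{k-r}},e_{l_1},\dots,e_{l_r})$, where $w=(i_1,\dots,i_{k-r})$. The total weight is $Q_w(u,u)$. The Cauchy--Schwarz inequality for the function $z_{l_1}+\dots+z_{l_r}$ gives
\[
r^2\,\frac{Q_w(z/k,u)^2}{Q_w(u,u)}\leq rG(z)+r(r-1)Q_w(z/k,z/k).
\]
Therefore $(r-1)D_w(z/k)\leq G(z)$.

Let $\sigma$ be the first average in \eqref{eq:onestep}. Note that $Q_{wi}(v,u)=Q_w(v,e_i)$ and $Q_{wi}(u,u)=Q_w(u,e_i)$. Choosing $z_i=Q_w(v,e_i)/Q_w(u,e_i)$, we get
\[
G(z)=\sigma=Q_w(v,z/k)=-D_w(v,z/k).
\]
Hence $\sigma^2\leq D_w(v)D_w(z/k)\leq D_w(v)\,\sigma/(r-1)$, which is the first inequality. The second follows from
\[
\frac1k\sum_iD_{wi}(v)=\sigma-Q_w(v,v)=\sigma+D_w(v).
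\]

The second inequality is invariant under adding multiples of $u$ to $v$, so it holds for every $v$. Iterating it gives the factor $\prod_{r=3}^k\frac r{r-1}=\frac k2$.
\end{proof}

Next we prove the linear stability estimate for \eqref{eq:vdW}.

\begin{prop}\label{prop:stability}
If $\delta\leq1/(900k^2)$, then $d\leq6k^2\delta$.
\end{prop}

\begin{proof}
Fix $i$ with $D(e_i)=d$. Let $\omega_1,\dots,\omega_k$ be independent and uniform on $\{1,\dots,k\}$, and put
\[
Y:=Q(e_{\omega_1},\dots,e_{\omega_k}),\qquad N:=\#\{a:\omega_a=i\}.
\]
Then $Y>0$ and $\E Y=1$. For $r\leq k$ and $z^1,\dots,z^r\in\R^k$,
\begin{equation}\label{eq:moments}
\E\big[Yz^1_{\omega_1}\cdots z^r_{\omega_r}\big]=Q(z^1/k,\dots,z^r/k).
\end{equation}
Let $\chi:=e_i-u$, so that $Q(\chi)=0$ and $D(\chi)=d$. Define
\[
F:=\sum_{a\neq b}\chi_{\omega_a}\chi_{\omega_b}=(N-1)^2-N\Big(1-\frac1k\Big)^2-\frac{k-N}{k^2}.
\]
This is a function of $N$, and
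\begin{equation}\label{eq:F}
|F|\leq\min\{k^2,N^2+1\},\quad\E F=0,\quad\E F^2\leq2,\quad\E[YF]=-\frac{k-1}k\,d.
\end{equation}

Apply Lemma \ref{lem:Gurvits} to $K_1,\dots,K_k$ and $\cL$, with $K_i$ in the role of $A_1$. Let $s_l$ be the resulting factor of $K_l$, and put $\lambda_l:=\log s_l$ and $X:=\sum_a\lambda_{\omega_a}$. The conclusion of the lemma is that
\[
R:=y_\one-\E[Ye^X\mid N]\geq0.
\]
Also $R\leq y_\one\leq2$. Since $\sum_l\lambda_l=0$, we have $\E[YX]=Q(\lambda)=0$. By Jensen's inequality, $\E[Ye^{tX}]\geq1$ for every real $t$, while $\E[Ye^X]\leq1+\delta$. Writing $\psi(t):=e^t-1-t\geq0$, we obtain
\begin{equation}\label{eq:small}
\E R\leq\delta,\qquad\E[Y\psi(X)]\leq\delta,\qquad\E\big[Y(e^{X/2}-1)^2\big]\leq\delta.
\end{equation}
Finally, $\E[YFe^X]=\E[F(y_\one-R)]=-\E[FR]$, and so
\begin{equation}\label{eq:key}
\frac{k-1}k\,d=\E\big[YF(e^X-1)\big]+\E[FR].
\end{equation}
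We use this identity twice.

\smallskip
\noindent\textit{Step 1: $d\leq1/(2k)$.}
By \eqref{eq:moments} and \eqref{eq:norm},
\[
\E[Ye^N]=f\Big(u+\frac{e-1}k\,e_i\Big)\leq e^{e-1}<6.
\]
Since $(m^2+1)^2\leq6e^m$ for all integers $m\geq0$, it follows that $\E[YF^2]\leq36$. Moreover, $\E[YF^2e^X]\leq y_\one\E F^2\leq4$. Write $e^X-1=(e^{X/2}-1)(e^{X/2}+1)$ and use the Cauchy--Schwarz inequality with \eqref{eq:small}. The first term on the right of \eqref{eq:key} is then at most $(2+6)\sqrt\delta$. The second is at most $(2\,\E R^2)^{1/2}\leq2\sqrt\delta$. As $k\geq3$, we get $d\leq15\sqrt\delta\leq1/(2k)$.

\smallskip
\noindent\textit{Step 2: $\|\lambda\|_\infty\leq1/(4k)$.}
By \eqref{eq:moments}, \eqref{eq:l1} and Step 1,
\[
\E[YX^2]=\|\lambda\|_2^2-\frac{k-1}kD(\lambda)\geq(1-kd)\|\lambda\|_2^2\geq\frac12\|\lambda\|_\infty^2.
\]
Suppose that $\|\lambda\|_\infty>1/(4k)$, and let $t:=1/(4k\|\lambda\|_\infty)<1$. Then $|tX|\leq1/4$, so $\psi(X)\geq\psi(tX)\geq t^2X^2/3$. By \eqref{eq:small} this gives $\delta\geq1/(96k^2)$, contrary to our assumption.

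\smallskip
\noindent\textit{Step 3: the linear bound.}
Let $\chi\lambda$ denote the coordinatewise product. Expanding $FX$ and using \eqref{eq:moments}, we find
\[
\E[YFX]=\frac{k-1}k\Big(\frac{k-2}k\sum_{l=1}^k\lambda_lQ_l(\chi,\chi)+2Q(\chi,\chi\lambda)\Big),
\]
where $Q_l$ belongs to the one-letter word $l$. Lemma \ref{lem:local} for the empty word gives
\[
\frac1k\sum_l|Q_l(\chi,\chi)|\leq\frac1k\sum_l\Big(\frac{Q_l(\chi,u)^2}{Q_l(u,u)}+D_l(\chi)\Big)\leq\frac{k+1}{k-1}\,d\leq2d.
\]
Since $Q(\chi)=0$ and $\|\chi\|_1\leq2$, inequality \eqref{eq:l1} gives
\[
|Q(\chi,\chi\lambda)|=|D(\chi,\chi\lambda)|\leq2d\|\lambda\|_\infty.
\]
Together with Step 2, these estimates show that
\[
|\E[YFX]|\leq\frac{k-1}k\cdot2k\|\lambda\|_\infty d\leq\frac{k-1}{2k}\,d.
\]
Now write $e^X-1=X+\psi(X)$ in \eqref{eq:key}. Using $|F|\leq k^2$ and \eqref{eq:small}, we obtain $\frac{k-1}{2k}d\leq2k^2\delta$. Hence $d\leq6k^2\delta$.
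\end{proof}

The next lemma estimates the action of $T$ on the constant function. For $\alpha\in\mathcal S$, put
\[
H(\alpha):=\binom nk^{-1}\sum_{\beta\leq\alpha,\ |\beta|=k}\binom\alpha\beta y_\beta,\qquad\mu(\alpha):=\max_i\frac{k\alpha_i}n.
\]

\begin{lemma}\label{lem:urn}
If $n\geq k^2$, then $H(\alpha)\leq1+\dfrac{k^3}n\,\mu(\alpha)^k\,d$ for every $\alpha\in\mathcal S$.
\end{lemma}

\begin{proof}
An urn contains $n$ balls, of which $\alpha_i$ have color $i$. Draw $k$ balls with replacement, and let $c_1,\dots,c_k$ be their colors. Let $H_j$ be the expectation of $Q(e_{c_1},\dots,e_{c_k})$ given that the first $j$ balls are distinct. Then $H_k=H(\alpha)$, and $H_1=f(\alpha/n)\leq1$ by \eqref{eq:norm}.

Fix $1\leq j<k$, and let $\E'$ denote expectation given that the first $j+1$ balls are distinct. Put $a:=c_j$ and $b:=c_{j+1}$, and let $w$ be the word formed by the other $k-2$ colors. Given that the first $j$ balls are distinct, the next ball repeats one of them with probability $j/n$. By symmetry,
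\[
H_j=\Big(1-\frac jn\Big)H_{j+1}+\frac jn\,\E'Q_w(e_a,e_a),\qquad H_{j+1}=\E'Q_w(e_a,e_b).
\]
Under $\E'$ the colors $a$ and $b$ are exchangeable given $w$. Since $-Q_w(v,v)\leq D_w(v)$, we get
\[
H_{j+1}-H_j=-\frac j{2n}\,\E'Q_w(e_a-e_b,e_a-e_b)\leq\frac jn\,\E'\big[D_w(e_a)+D_w(e_b)\big].
\]

The event on which we condition has probability at least $1-k^2/(2n)\geq1/2$. Hence each sequence of colors has conditional probability at most $2\mu(\alpha)^kk^{-k}$. The integrand is nonnegative, and by Lemma \ref{lem:local} its average over all sequences of colors is at most $kd$. Therefore
\[
H_{j+1}-H_j\leq\frac jn\cdot2k\,\mu(\alpha)^kd.
\]
Summing over $j$ finishes the proof.
\end{proof}

The bound in Lemma \ref{lem:urn} is useful only when $\alpha$ is nearly balanced, and \eqref{eq:TPsi} is strongest when it is not. We combine the two in one test function.

\begin{proof}[Proof of Theorem \ref{thm:main}]
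By Proposition \ref{prop:two} we may assume that $k\geq3$, and we normalize the family. Define $\varepsilon>0$ by $n^k/k!=(1+\varepsilon)\binom nk$. Then
\[
\varepsilon=\prod_{j=1}^{k-1}\Big(1-\frac jn\Big)^{-1}-1\leq\frac{k^2}n\leq\frac1{900k^2}.
\]
If $\delta\geq\varepsilon$, the first inequality in \eqref{eq:crude} gives $\rho\leq\binom nky_\one$. So assume that $\delta<\varepsilon$. Proposition \ref{prop:stability} and Lemma \ref{lem:urn} then yield
\begin{equation}\label{eq:H}
H(\alpha)-1\leq\frac{6k^5}n\,\mu(\alpha)^k\delta\leq\frac{\mu(\alpha)^k}{50}\,\delta.
\end{equation}

Consider the sets
\[
\mathcal A:=\{\alpha\in\mathcal S:(1+\varepsilon)\Pi(\alpha)>1\},\qquad\mathcal B:=\Big\{\alpha\in\mathcal S:\mu(\alpha)>1+\frac1k\Big\}.
\]
If $\mathcal A$ is empty, then \eqref{eq:TPsi} gives $T\Psi\leq\binom nk\Psi$, and we are done by Lemma \ref{lem:test} and \eqref{eq:vdW}. Otherwise put $\Psi_0:=\max_{\mathcal A}\Psi$. We claim that
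\begin{equation}\label{eq:far}
(1+\varepsilon)\Pi(\alpha)\leq1-\varepsilon\quad\text{and}\quad\Psi(\alpha)\geq k^k\Psi_0\qquad\text{for all }\alpha\in\mathcal B.
\end{equation}

To prove this, write $a:=n/k$ and $t_i:=\alpha_i/a$. Since $\sum t_i=k$,
\[
-\log\Pi(\alpha)=\sum_i(t_i-1-\log t_i),
\]
and every term is nonnegative. On $\mathcal B$ one of the terms is at least $1/(4k^2)$. Thus $\Pi\leq1-1/(8k^2)$ on $\mathcal B$, which gives the first part of \eqref{eq:far}. In particular, $\mathcal A$ and $\mathcal B$ are disjoint.

For the second part, let $h(t):=t\log t-t+1$, so that $h''(t)=1/t$. For $x\geq1$ we have $1/x\leq(\log\Gamma)''(x)\leq2/x$. Taylor's formula at $a$, whose linear terms cancel in the sum, gives
\[
a\sum_ih(t_i)\leq\log\Psi(\alpha)-k\log\Gamma(a)\leq2a\sum_ih(t_i).
\]
On $\mathcal B$ the left side is at least $a\,h(1+1/k)\geq n/(4k^3)$. On $\mathcal A$ all $t_i$ are at most $2$. For $0<t\leq2$ we have $h(t)\leq2(t-1-\log t)$, by comparison of second derivatives. Hence on $\mathcal A$ the right side is at most $-4a\log\Pi\leq4a\varepsilon\leq4k$. As $n/(4k^3)-4k\geq k\log k$, the claim follows.

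Now set
\[
\phi:=1+\theta\Psi,\qquad\theta:=\frac\delta{2\varepsilon\Psi_0}\geq0.
\]
By \eqref{eq:TPsi} and the definition of $H$,
\[
\binom nk^{-1}T\phi\leq\phi+(H-1)+\theta\Psi\big((1+\varepsilon)\Pi-1\big).
\]
We check that the last two terms add up to at most $\delta$.

Outside $\mathcal B$ we have $\mu^k\leq e$, so $H-1\leq\delta/2$ by \eqref{eq:H}. The last term is at most $\theta\Psi_0\varepsilon=\delta/2$ on $\mathcal A$, and it is nonpositive off $\mathcal A$. On $\mathcal B$ we use $\mu\leq k$ in \eqref{eq:H} to get $H-1\leq k^k\delta/50$. By \eqref{eq:far}, the last term is at most $-k^k\delta/2$ there.

Since $\phi\geq1$, we conclude that $T\phi\leq\binom nk(1+\delta)\phi$ on $\mathcal S$. Lemma \ref{lem:test} gives $\rho\leq\binom nky_\one$.
\end{proof}

\begin{remark}
In contrast with \eqref{eq:God}, equality in \eqref{eq:conj} does not force all the bodies to be simplices when $2\leq k<n$. Let $K$ be a convex body contained in a simplex $S$ that meets every $(k-1)$-dimensional face of $S$, for example $S$ with its vertices slightly truncated. The mixed area measures of $(S[k-1],-S[n-k])$ and of $S[n-1]$ are supported on directions in which the face of $S$ has dimension at least $k-1$. In those directions $h_K=h_S$. Hence
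\[
V(-K,-S[k-1],S[n-k])=\binom nk|S|=\binom nkV(K,S[n-1]).
\]
\end{remark}

\section{Proof of Theorem \ref{thm:Lp}}\label{sec:Lp}

For the equality statement we use a criterion of Bihan and Soprunov \cite[Theorem 3.3]{BS}. Let $P_i\subset R_i$, $1\leq i\leq n$, be polytopes in $\R^n$. For $\xi\neq0$, let $R_i^\xi$ be the face of $R_i$ with outer normal $\xi$, and let $J_\xi$ be the set of indices $i$ for which $P_i$ meets $R_i^\xi$. If $V(P_1,\dots,P_n)<V(R_1,\dots,R_n)$, then for some $\xi$ the family
\[
\{R_i^\xi:i\in J_\xi\}\cup\{R_i:i\notin J_\xi\}
\]
is essential. This means that the sum of any $j$ of its members has dimension at least $j$.

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Since $0\in K_i$, we have
\begin{equation}\label{eq:sandwich}
\conv(K_i\cup(-K_i))\subset K_i\oplus_p(-K_i)\subset K_i-K_i.
\end{equation}
Expand $V(K_1-K_1,\dots,K_k-K_k,\cL)$ by multilinearity. There are $\binom kj$ terms with $j$ reflected bodies. By Theorem \ref{thm:main}, each of them is at most $\binom njV(K_1,\dots,K_k,\cL)$. The inequality follows from $\sum_j\binom kj\binom nj=\binom{n+k}k$.

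Now let $S=\conv(v_0,\dots,v_n)$, $K_i=S-v_i$ and $L_j=S$. Since \eqref{eq:God} is an equality for simplices,
\[
V((S-S)[k],S[n-k])=\binom{n+k}k|S|.
\]
For $i\leq k$, put $R_i:=S-S$ and
\[
P_i:=\conv(K_i\cup(-K_i))=\conv\{\pm(v_j-v_i):0\leq j\leq n\}.
\]
For $i>k$, put $P_i:=R_i:=S$. By \eqref{eq:sandwich}, it is enough to show that $V(P_1,\dots,P_n)=V(R_1,\dots,R_n)$.

Fix $\xi\neq0$. Let $A$ and $B$ be the disjoint sets of vertices of $S$ at which $\langle\xi,\cdot\rangle$ is largest and smallest. The face of $S-S$ with normal $\xi$ is $\conv A-\conv B$, and the face of $S$ is $\conv A$. So any sum of faces $R_i^\xi$ has dimension at most $|A|+|B|-2$.

If $i\leq k$ and $v_i\in A\cup B$, then $i\in J_\xi$. Every $i>k$ also lies in $J_\xi$. Let $t$ be the number of $i\leq k$ with $v_i\notin A\cup B$. Then $|J_\xi|\geq n-t$ and $|A|+|B|\leq n+1-t$. Hence $J_\xi$ is nonempty and
\[
\dim\sum_{i\in J_\xi}R_i^\xi\leq n-1-t<|J_\xi|.
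\]
The family in the criterion is therefore never essential, and the two mixed volumes are equal.
\end{proof}

\section*{Appendix.}

We include proofs of the two known facts from Section \ref{sec:prelim}, in the form in which they were used.

\begin{proof}[Proof of Lemma \ref{lem:KM}]
We follow \cite{KM}. In $\R^n\times\R^n$, let $\iota_1x=(x,0)$, $\iota_2x=(0,x)$ and $\iota x=(x,x)$, and let $\pi_1$ be the projection onto the first factor. By \cite[Theorem 5.3.1]{S}, for compact convex sets $A_j\subset\R^n$ and $B_j\subset\R^{2n}$,
\begin{equation}\label{eq:proj}
\binom{2n}nV(\iota_2A_1,\dots,\iota_2A_n,B_1,\dots,B_n)=V(A_1,\dots,A_n)\,V(\pi_1B_1,\dots,\pi_1B_n).
\end{equation}
Consider
\[
W:=\binom{2n}nV(\iota M_1,\dots,\iota M_n,\iota_2K_1,\dots,\iota_2K_k,\iota_1L_1,\dots,\iota_1L_{n-k}).
\]
The volume-preserving map $(x,y)\mapsto(x-y,y)$ sends $\iota M_j$ to $\iota_2M_j$. Applying it and then \eqref{eq:proj} shows that $W=\rho\,V(M_1,\dots,M_n)$.

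On the other hand, $\iota M_j\subset\iota_1M_j+\iota_2M_j$. Use monotonicity and expand by multilinearity. A term vanishes unless exactly $n$ of its bodies lie in each factor. So the surviving terms are those in which $\iota_1M_j$ is chosen for $j$ in a set $I$ of size $k$. By \eqref{eq:proj}, such a term equals $V(M_I,\cL)V(K_1,\dots,K_k,M_{I^c})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Gurvits}]
We follow \cite{Gu}. The last assertion follows from the first by expanding $\frac1rs_1A_1+\frac{r-1}rB$, and it is trivial for $r=1$. We argue by induction on $r$.

Apply the last assertion to $A_2,\dots,A_r$ and the list $(A_1,\mathcal C)$. This gives $s_2',\dots,s_r'>0$ with product $1$ such that, with $B'=\frac1{r-1}\sum_{l\geq2}s_l'A_l$ and $g_j=V(A_1[j],B'[r-j],\mathcal C)$,
\[
g_1\leq V(A_1,\dots,A_r,\mathcal C).
\]
Log-concavity gives $g_j\leq g_1(g_1/g_0)^{j-1}$ for $0\leq j\leq r$. Let $\tau=(g_0/g_1)^{1/r}$, and put $s_1=\tau^{r-1}$ and $s_l=s_l'/\tau$ for $l\geq2$. Then $s_1\cdots s_r=1$ and
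\[
V(s_1A_1[j],B[r-j],\mathcal C)=\tau^{r(j-1)}g_j\leq g_1.\qedhere
\]
\end{proof}

\end{document}
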